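# H-Harmonic Maaß-Jacobi Forms and the Heat Equation

Claude

*Autonomous unpublished manuscript*

## A Short Proof of the Theta-like Decomposition

Westerholt-Raum constructed indefinite theta series of product type and used them to decompose H-harmonic Maaß-Jacobi forms of lattice index into generalized $\widehat\mu$-functions with meromorphic coefficients. We give short, self-contained proofs of both theorems. The decomposition follows from one Cauchy estimate in the modular variable, which replaces the theory of skew Jacobi forms and their singularities. The theta series are integrals of Gaussian theta series, and one inequality controls them for negative and isotropic vectors alike.

∎ real-analytic Jacobi forms ∎ theta-like decomposition ∎ indefinite theta series

MSC Primary 11F50; Secondary 11F27

A holomorphic Jacobi form of positive index is a combination of theta series whose coefficients are modular forms [EZ85]. In negative index there are no holomorphic theta series, but Zwegers's real-analytic $\widehat\mu$-function [Zwe02] can take their place. Bringmann, Raum, and Richter [BRR15] made this precise for scalar indices by means of Heisenberg harmonic (H-harmonic) Maaß-Jacobi forms. Conley and Raum [CR10] found that the coordinate free version of this notion yields nothing new in higher rank. Westerholt-Raum [WR15] therefore imposed H-harmonicity along a set $B$ of orthogonal negative vectors. His paper contains two theorems, the theta-like decomposition (Theorem 4.2) and the modularity of the theta series on which it rests (Theorem 3.6). We prove both.

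**Theta-like decompositions.** Let $L=L'\oplus\bigoplus_{b\in B}\mathbb Zb$. Theorem 4.2 below says that every H-harmonic Maaß-Jacobi form of index $L$ is uniquely a sum
$$\phi=\sum_{A\subseteq B}\big\langle\widehat\mu^A,\psi_A\big\rangle$$
with vector valued meromorphic Jacobi forms $\psi_A$. As in [BRR15; WR15], one applies Heisenberg $\xi$-operators to $\phi$, expands the result in theta series, and subtracts a preimage. The difficulty lies in the expansion, because $\phi$ has singularities.

In [WR15] this step passes through skew slash actions, the covariance of the $\xi$-operators, explicit Fourier coefficients, and Laurent expansions in several variables. We need none of these. We use instead an observation that goes back to Kowalevski [Kow75]: an analytic solution of the heat equation in one space variable is entire in that variable. For periodic solutions the same holds in any dimension, by the estimate (2.2). We apply it on one real torus that avoids the singularities. Modularity of the $\psi_A$ then follows from their uniqueness. We also verify that they inherit the growth condition, which is left implicit in [WR15].

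**Indefinite theta series.** The proof of modularity in [WR15] combines Zwegers's majorants, a limit argument for isotropic vectors, and Vignéras's criterion [Vig77]. More general cones were treated later in [ABMP16; Naz16]. We write a difference of error functions as the integral of its derivative along a geodesic. This idea is due to Kudla, Livinskyi, and Funke–Kudla [Kud13; Liv16; FK17a; FK17b], who work with Kudla–Millson forms. For isotropic endpoints in Lorentzian signature, see [BFIL17, §4]. In product type only one-variable Gaussians are needed. What we add is the inequality (3.3), which gives convergence, analyticity, and the interchange of sum and integral at once. The poles come from a geometric series, as in [GZ98; Zwe02].

**The precise statements.** Four points in [WR15] must be adjusted for its theorems to be true.

1. The space to be decomposed lies in the kernel of the operator $\xi^{\mathrm J}$, as in [BRR15], and not of the lowering operator $\mathrm L^{\mathrm J}$ (Remark 2.2).
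2. Error functions and signs are normalized as in [Zwe02]. Formula (3.1) of [WR15] omits a factor $\pi^{-1/2}$ and a shift by $\operatorname{Im}z/y$.
3. Isotropic vectors are rational, as in [Zwe02], since otherwise the theta series can diverge (Remark 3.2). Negative vectors are arbitrary.
4. The function $\widehat\mu$ in (4.1) of [WR15] is not modular for the full group, so we modify it. The decomposition is proved for the unmodified function as well (Remark 4.3).

Besides textbook analysis and the Weil representation, we use only two facts from [EZ85], recalled in §4.1.

# 1 Preliminaries

**§1.1 Lattices.** A lattice is a free $\mathbb Z$-module $L$ of finite rank $l$ with a $\mathbb Z$-valued quadratic form $L[\,\cdot\,]$. We extend $\langle\nu,\nu'\rangle=L[\nu+\nu']-L[\nu]-L[\nu']$ bilinearly to $L_{\mathbb C}$. Direct sums of lattices are orthogonal, and $e(w)=\exp(2\pi iw)$.

If $L$ is non-degenerate of signature $(l_+,l_-)$, then $L^\vee\subset L_{\mathbb Q}$ is its dual and $\operatorname{disc}L=L^\vee/L$. The Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ on $\mathbb C[\operatorname{disc}L]$ is given on the usual generators by
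$$\rho_L(T)\mathfrak e_\nu=e(L[\nu])\mathfrak e_\nu,\qquad
\rho_L(S)\mathfrak e_\nu=\frac{e((l_--l_+)/8)}{\sqrt{\#\operatorname{disc}L}}\sum_{\nu'}e(-\langle\nu,\nu'\rangle)\mathfrak e_{\nu'}.$$
Its dual is $\rho_L^*$. For vector valued functions we write $\langle f,g\rangle=\sum_\nu f_\nu g_\nu$.

**§1.2 Jacobi forms.** Points of $\mathbb H\times L_{\mathbb C}$ are written as $\tau=x+iy$ and $z=\alpha\tau+\beta$ with $\alpha,\beta\in L_{\mathbb R}$. For $\nu\in L_{\mathbb R}$ set
$$\chi_\nu=e\big(L[\nu]\tau+\langle\nu,z\rangle\big),\qquad \chi^{\mathrm{sk}}_\nu=e\big(L[\nu]\bar\tau+\langle\nu,\bar z\rangle\big).$$
A function $\phi$ is *elliptic* of index $L$ if $\chi_\lambda(\tau,z)\,\phi(\tau,z+\lambda\tau+\mu)=\phi(\tau,z)$ for all $\lambda,\mu\in L$. It is *modular* of weight $k\in\frac12\mathbb Z$ and type $\sigma$ if
$$\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big)=\sqrt{c\tau+d}^{\,2k}\,e\Big(\frac{cL[z]}{c\tau+d}\Big)\,\sigma(\gamma)\,\phi(\tau,z)\qquad\text{for all }\gamma\in\mathrm{Mp}_2(\mathbb Z).$$

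A *non-moving divisor* $D$ is a finite union of sets $\{r(z)\in\mathbb Z\tau+\mathbb Z\}$ with non-zero linear forms $r:L\to\mathbb Z$. Whether a point lies on $D$ depends only on $(\alpha,\beta)$. A real-analytic function $\phi$ on the complement of $D$ has *quotient type* if near each point there are real-analytic $f$ and $h\not\equiv0$ with $h\phi=f$ off $D$. Sums, products, and derivatives of such functions have quotient type.

**Lemma 1.1.** *A function of quotient type that is holomorphic off $D$ is meromorphic.*

*Proof.* On a small polydisc $\Omega$ write $f=F(\zeta,\bar\zeta)$ and $h=H(\zeta,\bar\zeta)$ with holomorphic $F$ and $H$. The function $H(\zeta,\zeta')\phi(\zeta)-F(\zeta,\zeta')$ is holomorphic on the connected set $\{\zeta\in\Omega\setminus D,\ \bar\zeta'\in\Omega\}$. It vanishes for $\zeta'=\bar\zeta$, hence identically. Now fix $\zeta'$ with $H(\,\cdot\,,\zeta')\not\equiv0$. ∎

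**§1.3 Differential operators.** Let $E(s)=2\int_0^se^{-\pi t^2}dt$. For $c,X\in L_{\mathbb R}$ set
$$E_c(X)=E\Big(\langle c,X\rangle\sqrt{y/|L[c]|}\Big)\ \text{ if }L[c]<0,\qquad E_c(X)=\operatorname{sgn}\langle c,X\rangle\ \text{ if }L[c]=0.$$

Throughout, $B\subset L_{\mathbb R}$ is a set of mutually orthogonal vectors with $m_b=-L[b]>0$. Write $z=z^\perp+\sum_bz_bb$ with $z^\perp$ orthogonal to $B$, and define $\alpha_b$ and $\nu_b$ likewise. Let $\partial_b$ and $\bar\partial_b$ be the derivatives with respect to $z_b$ and $\bar z_b$. Put
$$G_b=-2i\sqrt{m_b/y}\;e^{-4\pi m_by\alpha_b^2},\qquad
\xi^b=G_b^{-1}\bar\partial_b,\qquad
\mathbb L_b=\alpha_b\bar\partial_b+\frac{\bar\partial_b^{\,2}}{8\pi im_b}.$$
Then $\xi^b$ is our normalization of the Heisenberg $\xi$-operator, and $yG_b\partial_b\xi^b$ is the Heisenberg Laplacian $\Delta^{\mathrm{JH}[b]}$. Operators attached to different $b$ commute. For $A\subseteq B$ set $\xi^A=\prod_{b\in A}\xi^b$.

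**Lemma 1.2.** *For $\nu\in\mathbb Rb$ we have*
$$G_b(\tau,z+\nu\tau)\,\chi_\nu=G_b\,\chi^{\mathrm{sk}}_\nu,\qquad \xi^b\big(\chi_\nu E_b(\nu+\alpha)\big)=\chi^{\mathrm{sk}}_\nu,\tag{1.1}$$
$$(\partial_{\bar\tau}+\mathbb L_b)E_b(\nu+\alpha)=0,\qquad
\xi^b(\partial_{\bar\tau}+\mathbb L_b)=\Big(\partial_{\bar\tau}+\frac{\bar\partial_b^{\,2}}{8\pi im_b}\Big)\xi^b.\tag{1.2}$$

*Proof.* Write $m=m_b$. The first identity follows from $\chi^{\mathrm{sk}}_\nu/\chi_\nu=e^{-4\pi my(\nu_b^2+2\nu_b\alpha_b)}$. We have $E_b(\nu+\alpha)=E(s)$ with $s=-2\sqrt{my}\,(\nu_b+\alpha_b)$, and
$$\bar\partial_bs=-i\sqrt{m/y},\qquad(\partial_{\bar\tau}+\alpha_b\bar\partial_b)s=\tfrac{i}{4y}s.$$
Thus $\bar\partial_bE(s)=G_b(\tau,z+\nu\tau)$, which gives the second identity. The third follows from $E''=-2\pi sE'$. For the last, note that $\bar\partial_b(\partial_{\bar\tau}+\mathbb L_b)=(\partial_{\bar\tau}+\mathbb L_b+\frac i{2y})\bar\partial_b$. Conjugate by $G_b$, using
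$$\bar\partial_b\log G_b=-4\pi im\alpha_b,\qquad\partial_{\bar\tau}\log G_b=2\pi im\alpha_b^2-\tfrac i{4y}.\qquad∎$$

# 2 H-harmonic Maaß-Jacobi forms

It is useful to keep modularity apart from the other conditions.

**Definition 2.1.** Let $\mathcal E^B_L$ be the space of elliptic functions $\phi$ of index $L$ that are real-analytic off some non-moving divisor $D$, have quotient type, and satisfy:

(i) $\phi$ is holomorphic in $z^\perp$, and $\partial_b\xi^b\phi=0$ for all $b\in B$.

(ii) $\big(\partial_{\bar\tau}+\sum_{b\in B}\mathbb L_b\big)\phi=0$.

(iii) For each $(\alpha,\beta)$ off $D$, we have $|\phi(\tau,\alpha\tau+\beta)|\le e^{O(y)}$ as $y\to\infty$ with $x$ bounded.

An *H-harmonic Maaß-Jacobi form* of weight $k$ and type $\sigma$ is a modular function of that weight and type with components in $\mathcal E^B_L$. These form the space $\mathcal M\mathbb J^{\mathrm H[B]}_{k,L}(\sigma)$. We omit $\sigma$ if it is trivial. For $B=\emptyset$ we obtain, by Lemma 1.1, the space $\mathcal M\mathrm J_{k,L}(\sigma)$ of meromorphic Jacobi forms satisfying (iii).

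*Remark 2.2.* The following comparison with [WR15] is not used in the proofs.

(1) Given (i), condition (ii) says that $\phi$ is annihilated by the operator $D_-$ of [CR10, §4], or equivalently by $\xi^{\mathrm J}$. The Casimir operator then annihilates $\phi$ too. Indeed, its expression in [CR10, §2] is a left multiple of $D_-$ plus a polynomial without constant term in $\langle\mathrm R^{\mathrm{JH}},\mathrm L^{\mathrm{JH}}\rangle$, and the latter operator kills $\phi$ by (i).

(2) In [WR15, §2.1] the condition is printed as $\mathrm L^{\mathrm J}\phi=0$. Since $[\mathrm L^{\mathrm J},\Delta^{\mathrm{JH}[b]}]=y^2\bar\partial_b^{\,2}$, this would force $\bar\partial_b^{\,2}\phi=0$. Applying $\bar\partial_b$ to $\Delta^{\mathrm{JH}[b]}\phi=0$ would then give $\bar\partial_b\phi=0$, excluding $\widehat\mu$ itself.

(3) We read "non-singular point" in the growth condition as "point off $D$". No uniformity in $(\alpha,\beta)$ is assumed.

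**§2.1 The image of the Heisenberg $\xi$-operators.** For the rest of this section let $L=L'\oplus\bigoplus_{b\in B}\mathbb Zb$, and fix $A\subseteq B$. Put $L_A=\bigoplus_{b\in A}\mathbb Zb$, and write $z=z'+w$ according to $L=L_A^\perp\oplus L_A$. The series
$$\theta^{\mathrm{sk}}_A(\tau,w)=\sum_{\nu\in L_A^\vee}\mathfrak e_\nu\,\chi^{\mathrm{sk}}_\nu$$
converges, since $L_A$ is negative definite. For fixed $\tau$ its components are antiholomorphic and have disjoint Fourier supports. Hence they are linearly independent on every non-empty open set.

Given $D$, let $D'\subset\mathbb H\times(L_A^\perp)_{\mathbb C}$ be defined by those linear forms of $D$ that vanish on $L_A$. The next proposition is the main step.

**Proposition 2.3.** *Let $\phi\in\mathcal E^B_L$, and suppose that $g=\xi^A\phi$ satisfies $\xi^bg=0$ for all $b\in B\setminus A$. Then*
$$g(\tau,z)=\big\langle\theta^{\mathrm{sk}}_A(\tau,w),\psi(\tau,z')\big\rangle\tag{2.1}$$
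*for a unique function $\psi$ that is holomorphic off $D'$.*

*Proof.* The function $g$ is holomorphic in $z'$, and antiholomorphic and $L_A$-periodic in $w$. By (1.2) it solves the heat equation
$$\Big(\partial_{\bar\tau}+\sum_{b\in A}\frac{\bar\partial_b^{\,2}}{8\pi im_b}\Big)g=0.$$

Fix $(\tau_0,z_0')\notin D'$. Choose $v_0\in(L_A)_{\mathbb R}$ with $r(\operatorname{Im}z_0'+v_0)\notin y_0\mathbb Z$ for each linear form $r$ of $D$ that is non-zero on $L_A$. Then the compact torus $\mathcal T=\{(\tau_0,z_0'+w):\operatorname{Im}w=v_0\}/L_A$ misses $D$. Near $\mathcal T$, the Fourier expansion in $\operatorname{Re}w$ reads
$$g=\sum_{\nu\in L_A^\vee}\psi_\nu(\tau,z')\,\chi^{\mathrm{sk}}_\nu .$$
Each $\chi_\nu^{\mathrm{sk}}$ solves the heat equation, so $\psi_\nu$ is holomorphic in $\tau$ as well as in $z'$.

Since $g$ is real-analytic, we have $|\partial_{\bar\tau}^ng|\le C\,n!\,R^n$ on $\mathcal T$ for some $C,R>0$ and all $n\ge0$. Taking Fourier coefficients gives $|2\pi L[\nu]|^n\,|\psi_\nu\chi^{\mathrm{sk}}_\nu|\le C\,n!\,R^n$. Divide by $n!\,(2R)^n$ and sum over $n$ to obtain
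$$|\psi_\nu\chi^{\mathrm{sk}}_\nu|\le2C\,e^{-\pi|L[\nu]|/R}\qquad\text{on }\mathcal T.\tag{2.2}$$

As $L_A$ is definite, the Fourier series at $(\tau_0,z_0')$ therefore converges for *all* $w$. It equals $g$ wherever $g$ is defined, because the complement of a locally finite union of complex hyperplanes is connected.

By (1.1), ellipticity of $\phi$ gives $\chi^{\mathrm{sk}}_\lambda\,g(\tau,z+\lambda\tau)=g(\tau,z)$ for $\lambda\in L_A$. Comparing coefficients yields $\psi_{\nu+\lambda}=\psi_\nu$, which is (2.1). Linear independence shows that $\psi$ is unique, and in particular independent of $v_0$. ∎

**§2.2 Singularities and growth.** The coefficients can be recovered from finitely many values of $g$, and so they inherit the properties of $\phi$.

**Proposition 2.4.** *The components of $\psi$ in (2.1) lie in $\mathcal E^\emptyset_{L_A^\perp}$.*

**Lemma 2.5.** *Fix $\varepsilon>0$. Let $y\ge1$ and let $\alpha$ be bounded. If $\partial_b\xi^b\phi=0$ near the disc $\{z+\omega b:|\omega|\le\varepsilon\}$, then*
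$$|\xi^b\phi(\tau,z)|\le e^{O(y)}\max_{|\omega|=\varepsilon}|\phi(\tau,z+\omega b)|.$$

*Proof.* Put $m=m_b$, $v=\operatorname{Im}z_b$, and $p(\omega)=\frac{\pi m}y(2v^2-4iv\omega-\omega^2)=O(y)$. On the disc we have $G_b=-2i\sqrt{m/y}\,e^{-2\pi m|\omega|^2/y-p-\bar p}$. Stokes's theorem and the mean value property of the antiholomorphic function $e^{-\bar p}\xi^b\phi$ give
$$\oint_{|\omega|=\varepsilon}e^p\phi\,d\omega=4\sqrt{m/y}\;e^{-p(0)}\,\xi^b\phi(\tau,z)\int_{|\omega|\le\varepsilon}e^{-2\pi m|\omega|^2/y}\,d^2\omega .$$
The last integral is bounded from below for $y\ge1$. ∎

*Proof of Proposition 2.4.* Ellipticity follows from the uniqueness of $\psi$, because $\xi^A$ commutes with the elliptic transformations attached to $L_A^\perp$.

Let $N=\#\operatorname{disc}L_A$. By linear independence, for given $\tau_0$ every non-empty open subset of $(L_A)_{\mathbb C}$ contains points $w_1,\dots,w_N$ with
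$$\det\big(\theta^{\mathrm{sk}}_{A,\nu}(\tau_0,w_i)\big)_{\nu,i}\ne0.\tag{2.3}$$
This condition is open in the $w_i$.

Fix any $(\tau_0,z_0')$, and write $h_ig=f_i$ near $(\tau_0,z_0'+w_i)$. Move $w_i$ slightly, so that the slice $w=w_i$ is contained neither in $D$ nor in $\{h_i=0\}$. Cramer's rule, applied to (2.1) on these slices, shows that $\psi$ has quotient type at $(\tau_0,z_0')$.

For the growth condition, fix $z'=\alpha'\tau+\beta'$ off $D'$ and a bound for $x$. Take a closed ball of pairs $(\alpha,\beta)\in(L_A)_{\mathbb R}^2$ for which $z=z'+\alpha\tau+\beta$ is off $D$. It is covered by the closed sets
$$\big\{(\alpha,\beta):|\phi(\tau,z)|\le e^{ny}\text{ for all }y\ge1\text{ and all admitted }x\big\},\qquad n\in\mathbb N.$$
By Baire's theorem one of them contains a non-empty open set $U$. Choose rational $(\alpha_i,\beta_i)\in U$ such that $w_i=\alpha_i\tau+\beta_i$ satisfy (2.3) at some $\tau_0$.

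Polydiscs of a small fixed radius about the $w_i$ have coordinates in $U$. Applying Lemma 2.5 once for each $b\in A$ gives $|g(\tau,z'+w_i)|\le e^{O(y)}$. The entries $\theta^{\mathrm{sk}}_{A,\nu}(\tau,w_i)$ are Laurent series with finite principal part in a root of $e(-\bar\tau)$, and their determinant is a non-zero series. So the inverse matrix grows at most exponentially, and hence so does $\psi(\tau,z')$. ∎

# 3 Indefinite theta series

Let $L$ be non-degenerate. A *$(1,1)$-decomposition* $C$ consists of $l_-$ pairs $(c_j,c_j')$ in $L_{\mathbb R}$ that span mutually orthogonal planes $P_j$ of signature $(1,1)$ and satisfy
$$L[c_j]\le0,\qquad L[c_j']\le0,\qquad\langle c_j,c_j'\rangle<0.$$
We require the isotropic ones among these vectors to span rational lines, and scale them to be primitive in $L$. The planes need not be rational. Their common orthogonal complement $P_0$ is positive definite. Define
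$$\theta^C_L(\tau,z)=\sum_{\nu\in L^\vee}\mathfrak e_\nu\,\chi_\nu\prod_j\big(E_{c_j}-E_{c_j'}\big)(\nu+\alpha).\tag{3.1}$$
As $c$ runs through the isotropic vectors of $C$, we call the sets $\{\langle c,\alpha\rangle\in\mathbb Z\}$ *walls*, and we let $D_C$ be the union of the sets $\{\langle c,z\rangle\in\mathbb Z\tau+\mathbb Z\}$.

**Theorem 3.1** (cf. [WR15, Proposition 3.3, Theorem 3.6, Corollary 3.7]). *The series $\theta_L^C$ converges absolutely and locally uniformly off the walls. It continues real-analytically to the complement of $D_C$, and it is locally the quotient of a real-analytic function by a holomorphic one. It is elliptic of index $L$ and modular of weight $l/2$ and type $\rho_L$. If all $c_j'$ are isotropic, then*
$$\theta^C_L\in\mathcal M\mathbb J^{\mathrm H[B]}_{l/2,L}(\rho_L),\qquad B=\{c_j:L[c_j]<0\}.$$

*Remark 3.2.* Rationality cannot be dropped. Take $L=\mathbb Z[\sqrt2]$ with the norm form, $c$ negative, $c'$ isotropic, and any $\alpha\in L_{\mathbb Q}$. A power of $3+2\sqrt2$ preserves $\alpha+L$. Along one half of the orbit of a positive vector $\nu+\alpha$, the value $|\chi_\nu|$ is constant and $|E_c-E_{c'}|\to2$. So (3.1) diverges.

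The estimates can be made one plane at a time. We say that a function $F_\tau(X)$ *decays* on a set $\Sigma$ if the following bounds hold uniformly for $X\in\Sigma$, each with some $\kappa>0$.

- For every $\tau_0$ there is $\varepsilon>0$ such that $F$ extends holomorphically to the complex $\varepsilon$-neighborhood of $(x_0,y_0,X)$ and is $O(e^{-\kappa\|X\|})$ there.
- We have $F_\tau(X)\ll\sqrt y\,e^{-\kappa\|X\|}$ for $y\ge1$.

For example, $e(L[X]\tau)$ decays on $P_0$.

**Lemma 3.3.** *Let $(c,c')\in C$ with $L[c]<0$. On its span $P$ define*
$$K_\tau(X)=e(L[X]\tau)\big(E_c(X)-E_{c'}(X)\big),\qquad K^\flat_\tau(X)=e(L[X]\tau)\big(E_c(X)-E_c(X-c')\big).$$
*If $c'$ is negative, then $K$ decays on $\Sigma=P$. If $c'$ is isotropic, then $K$ decays on $\Sigma=\{|\langle c',X\rangle|\ge\delta\}$ for every $\delta>0$, and $K^\flat$ decays on $\mathbb Rc'$.*

*Proof.* Choose an orthogonal basis $n,p$ of $P$ with $\langle p,p\rangle=-\langle n,n\rangle=1$, such that $c$ and $c'$ are positive multiples of $n$ and $n+p\tanh t_1$, where $0<t_1\le\infty$. For $0\le t<t_1$ put
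$$X^+=\langle X,n\sinh t+p\cosh t\rangle,\qquad X^-=\langle X,n\cosh t+p\sinh t\rangle.$$
Then $2L[X]=(X^+)^2-(X^-)^2$ and $\partial_tX^-=X^+$. Differentiating $E(\sqrt{2y}\,X^-)$ in $t$, we find for $X$ near $\Sigma$ that
$$K_\tau(X)=\int_0^{t_1}\varphi_{t,\tau}(X)\,dt,\qquad\varphi_{t,\tau}(X)=-\sqrt{8y}\;X^+e^{\pi i\tau(X^+)^2-\pi i\bar\tau(X^-)^2}.\tag{3.2}$$

Consider the norms
$$\|X\|_t^2=(X^+)^2+(X^-)^2=\tfrac12\big(e^{2t}\langle X,p+n\rangle^2+e^{-2t}\langle X,p-n\rangle^2\big).$$
On $\Sigma$ we have $e^t\ll1$ if $t_1<\infty$, and $e^t\ll\|X\|_t$ if $t_1=\infty$. Since $\|X\|_0\le e^t\|X\|_t$, in both cases
$$e^{2t}+\|X\|_0\ll1+\|X\|_t^2.\tag{3.3}$$

Now move $x$, $y$, and $X$ by complex amounts of size at most $\varepsilon$. Then $X^\pm$ move by $O(\varepsilon e^t)$. By (3.3), the exponent in (3.2) moves by $O(\varepsilon(1+\|X\|_t^2))$. For small $\varepsilon$ this leaves
$$|\varphi|\ll e^{-\pi y_0\|X\|_t^2/2}\ll\exp\big(-\kappa(e^{2t}+\|X\|_0)\big).\tag{3.4}$$
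Moreover, $|\varphi_{t,\tau}|\le\sqrt y\,|\varphi_{t,i}|$ at real points with $y\ge1$. Integration over $t$ proves the claims on $K$.

Finally, we have
$$K^\flat_\tau(X)=\sqrt{8y}\,\langle n,c'\rangle\,e(L[X]\tau)\int_0^1e^{-2\pi y\langle n,X-sc'\rangle^2}ds.$$
Since $\langle n,c'\rangle\neq0$, the integral has Gaussian decay along $\mathbb Rc'$. The value $L[X]$ vanishes on this line and is $O(1+\|X\|_0)$ near it. Both bounds follow. ∎

*Proof of Theorem 3.1.* For convergence, continuation, and modularity we may assume that every $c_j$ is negative. Indeed, $c=c_j+c_j'$ is negative, and $E_{c_j}-E_{c_j'}=(E_c-E_{c_j'})-(E_c-E_{c_j})$.

*Convergence and continuation.* Fix a point with coordinates $(\tau_0,\alpha_0,\beta_0)$, and let $I=\{j:L[c_j']=0\}$. Partition $L^\vee$ into the non-empty ones among the sets
$$\Lambda_J=\big\{\nu:\{j\in I:\langle c_j',\nu+\alpha_0\rangle=0\}=J\big\},\qquad J\subseteq I.$$
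Write $X_j$ for the component of $\nu+\alpha$ in $P_j$, and set
$$\Theta_J=e(-L[\alpha]\tau)\sum_{\nu\in\Lambda_J}\mathfrak e_\nu\,e(\langle\nu,\beta\rangle)\,e(L[X_0]\tau)\prod_{j\in J}K^\flat_{j,\tau}(X_j)\prod_{j\notin J}K_{j,\tau}(X_j).$$
At $\alpha=\alpha_0$ we have $X_j\in\mathbb Rc_j'$ for $j\in J$. For $j\in I\setminus J$, the numbers $\langle c_j',X_j\rangle$ are non-zero and lie in one coset of $\mathbb Z$, so they are bounded away from zero. By Lemma 3.3, the series $\Theta_J$ converges normally for complex $(x,y,\alpha,\beta)$ close to our point. It is therefore real-analytic there. If the point lies on no wall, then $\Lambda_\emptyset=L^\vee$ and $\Theta_\emptyset$ is the series (3.1). This proves convergence.

In general, let $j\in J$. Translation by $c_j'$ preserves $\Lambda_J$ and multiplies $\chi_\nu$ by $\zeta_j=e(\langle c_j',z-\alpha_0\tau\rangle)$. It fixes $\mathfrak e_\nu$ and all functions $E$ in (3.1) except $E_{c_j}$. So multiplying the subsum over $\Lambda_J$ by $1-\zeta_j$ replaces $K_j$ by $K_j^\flat$. Near our point and off the walls we obtain
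$$\theta^C_L=\sum_J\frac{\Theta_J}{\prod_{j\in J}(1-\zeta_j)}.\tag{3.5}$$
Since $\langle c_j',\alpha_0\rangle\in\mathbb Z$ for $j\in J$, the denominators vanish only on $D_C$. This gives the continuation. They are constant along $z=\alpha_0\tau+\beta_0$, so the second decay bound gives the growth condition (iii) as well.

*Transformation laws.* Ellipticity and the law under $T$ are read off from (3.1). For $S$ we use the classical computation for Siegel theta series (cf. [Bor98, §4]). Put $\Phi_{t,\tau}(X)=e(L[X_0]\tau)\prod_j\varphi_{t_j,\tau}(X_j)$. By (3.2), (3.4), and Fubini's theorem, $\theta_L^C$ is, off the walls, the integral over a box of parameters $t=(t_j)$ of
$$\vartheta_t(\tau,z)=e(-L[\alpha]\tau)\sum_{\nu\in L^\vee}\mathfrak e_\nu\,e(\langle\nu,\beta\rangle)\,\Phi_{t,\tau}(\nu+\alpha).$$

The formula $\int_{\mathbb R}e^{-\pi is^2/\tau}e(ss')\,ds=\sqrt{\tau/i}\;e^{\pi i\tau s'^2}$, its derivative in $s'$, and its complex conjugate give
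$$\int_{L_{\mathbb R}}\Phi_{t,-1/\tau}(X)\,e(\langle X,Y\rangle)\,dX=e\big(\tfrac{l_--l_+}8\big)\,\tau^{l/2}\,\Phi_{t,\tau}(Y)$$
for the self-dual measure. Here each plane contributes a factor $\tau$, and $P_0$ contributes $(\tau/i)^{(l_+-l_-)/2}$. The point $(-1/\tau,z/\tau)$ has coordinates $(-\beta,\alpha)$. Poisson summation over each coset of $L$ thus yields
$$\vartheta_t(-1/\tau,z/\tau)=\tau^{l/2}\,e\big(L[\alpha]\tau+\langle\alpha,\beta\rangle+L[\beta]/\tau\big)\,\rho_L(S)\,\vartheta_t(\tau,z).$$
The argument of $e$ is $L[z]/\tau$. Integrating over $t$ proves the law under $S$ when neither point lies on a wall. By continuity it holds off $D_C$.

*H-harmonicity.* Let $C$ be the original decomposition, with all $c_j'$ isotropic. Off the walls, each term of (3.1) is locally a constant multiple of $\chi_\nu\prod_{b\in B}E_b(\nu+\alpha)$. This satisfies (i) and (ii) of Definition 2.1 by Lemma 1.2. Normal convergence allows termwise differentiation, and the equations extend across the walls by continuity. ∎

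# 4 Theta-like decompositions

We return to $L=L'\oplus\bigoplus_{b\in B}\mathbb Zb$, where $L'$ is an arbitrary lattice.

**§4.1 Generalized $\widehat\mu$-functions.** Given $b\in B$, let $\mathbb Zb'$ be the lattice with $L[b']=m_b$, and let $\theta_{\mathbb Zb'}=\sum_\nu\mathfrak e_\nu\chi_\nu$ be its theta series. We recall two facts from [EZ85, §§5 and 9].

- There is a weak Jacobi form $\phi_{0,1}$ of weight $0$ and index $1$ with $\phi_{0,1}(\tau,0)=12$.
- Every weak Jacobi form of weight $0$ and index $m_b$ equals $\langle\theta_{\mathbb Zb'},f\rangle$ for a weakly holomorphic modular form $f$ of weight $-\frac12$ and type $\rho^*_{\mathbb Zb'}$.

Applied to $(\phi_{0,1}/12)^{m_b}$, they provide such an $f$ with
$$\big\langle\theta_{\mathbb Zb'}(\tau,0),f(\tau)\big\rangle=1.\tag{4.1}$$
With $C=\{(b,b+b')\}$ define
$$\widehat\mu^b(\tau,z_b)=\sum_{\substack{\nu\in\operatorname{disc}\mathbb Zb\\ \nu'\in\operatorname{disc}\mathbb Zb'}}\mathfrak e_\nu\,f_{\nu'}(\tau)\,\theta^C_{\mathbb Zb\oplus\mathbb Zb',\,\nu+\nu'}(\tau,z_bb),\qquad\widehat\mu^A=\bigotimes_{b\in A}\widehat\mu^b.$$

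**Proposition 4.1.** *We have $\widehat\mu^A\in\mathcal M\mathbb J^{\mathrm H[A]}_{\#A/2,L_A}(\rho_{L_A})$ and $\xi^A\widehat\mu^A=\theta^{\mathrm{sk}}_A$.*

*Proof.* The factors depend on different elliptic variables, so it suffices to treat $A=\{b\}$. The first claim follows from Theorem 3.1, since $D_C$ meets $\mathbb H\times\mathbb Cb$ in the divisor $2m_bz_b\in\mathbb Z\tau+\mathbb Z$. By (1.1), applying $\xi^b$ termwise to the restricted theta series gives $\theta^{\mathrm{sk}}_{\{b\}}\otimes\theta_{\mathbb Zb'}(\tau,0)$. Now use (4.1). ∎

**§4.2 The decomposition.**

**Theorem 4.2** (cf. [WR15, Theorem 4.2]). *For $L=L'\oplus\bigoplus_{b\in B}\mathbb Zb$ and every $k$,*
$$\mathcal M\mathbb J^{\mathrm H[B]}_{k,L}=\bigoplus_{A\subseteq B}\Big\langle\widehat\mu^A,\ \mathcal M\mathrm J_{k-\#A/2,\,L_A^\perp}\big(\rho^*_{L_A}\big)\Big\rangle.$$
*The coefficients $\psi_A$ in $\phi=\sum_A\langle\widehat\mu^A,\psi_A\rangle$ are uniquely determined by $\phi$.*

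*Remark 4.3.* The function in (4.1) of [WR15] arises from the choice $f=\mathfrak e_0/\sum_{n\in\mathbb Z}e(m_bn^2\tau)$. This $f$ is holomorphic on $\mathbb H$, is bounded as $y\to\infty$, and satisfies our (4.1). The proofs of existence and uniqueness below use nothing else about $f$. So every $\phi$ also decomposes uniquely with respect to those functions, and the coefficients are modular for any subgroup for which those functions are.

That subgroup cannot be all of $\mathrm{Mp}_2(\mathbb Z)$. At $z=0$ the numerator of the polar term in (3.5) telescopes, and the residue of $\widehat\mu^b$ is a non-zero multiple of $\sum_sf_{sb'}\mathfrak e_{sb}$. For the above choice it lies in $\mathbb C\mathfrak e_0$, a line that $\rho_{\mathbb Zb}(S)$ does not preserve.

*Proof of Theorem 4.2.* If $\psi$ has components in $\mathcal E^\emptyset_{L_A^\perp}$, then $\langle\widehat\mu^A,\psi\rangle\in\mathcal E^B_L$ by Proposition 4.1. It is modular of weight $k$ if $\psi$ is modular of the stated weight and type. This proves the inclusion "$\supseteq$". Moreover, for any meromorphic $\psi(\tau,z')$,
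$$\xi^A\langle\widehat\mu^A,\psi\rangle=\langle\theta^{\mathrm{sk}}_A,\psi\rangle,\qquad\xi^{A'}\langle\widehat\mu^A,\psi\rangle=0\quad\text{if }A'\not\subseteq A.\tag{4.2}$$

*Existence.* For $\phi\in\mathcal E^B_L$, the family $\mathcal S(\phi)=\{A:\xi^A\phi\ne0\}$ is closed under taking subsets. It is empty only if $\phi=0$. Otherwise, let $A$ be a maximal member. Propositions 2.3 and 2.4 give $\xi^A\phi=\langle\theta^{\mathrm{sk}}_A,\psi_A\rangle$, where $\psi_A$ has components in $\mathcal E^\emptyset_{L_A^\perp}$. By (4.2),
$$\mathcal S\big(\phi-\langle\widehat\mu^A,\psi_A\rangle\big)\subseteq\mathcal S(\phi)\setminus\{A\}.$$
Induction on $\#\mathcal S(\phi)$ yields $\phi=\sum_A\langle\widehat\mu^A,\psi_A\rangle$.

*Uniqueness.* Suppose that such a sum with meromorphic coefficients vanishes, and that $A$ is maximal with $\psi_A\ne0$. Applying $\xi^A$ gives $\langle\theta^{\mathrm{sk}}_A,\psi_A\rangle=0$ by (4.2). This contradicts linear independence.

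*Modularity.* Let $\phi$ be modular of weight $k$, and let $\gamma\in\mathrm{Mp}_2(\mathbb Z)$. Since each $\widehat\mu^A$ is modular,
$$\phi=\phi|\gamma=\sum_A\big\langle\widehat\mu^A,\psi_A|\gamma\big\rangle,$$
where $\gamma$ acts on $\psi_A$ with weight $k-\#A/2$, index $L_A^\perp$, and type $\rho^*_{L_A}$. Uniqueness gives $\psi_A|\gamma=\psi_A$. ∎
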